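\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\La{\Lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\pt{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\emb}{emb}

\begin{document}

\title[Multiplex juggling matrices]{Multiplex juggling matrices, symmetric functions and the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Key words and phrases: multiplex juggling, transfer matrices, quasisymmetric functions, Fock modules, Chan--Robbins--Yuen polytope.}}

\begin{abstract}
Multiplex juggling patterns with $b$ balls can be counted with a transfer matrix $A_b$ indexed by the compositions of $b$. Butler, Choi, Kim and Seo found by computation that the characteristic polynomials of these matrices factor in a regular way, and left the explanation open. We prove the factorization for all $b$, and identify the factors as the characteristic polynomials of one positive definite operator on symmetric functions. This gives a pentagonal number formula for the number of patterns, and their growth rate up to a factor polynomial in $b$. The operator intertwines two Fock modules of the Virasoro algebra, which yields a product formula for the determinant of $A_b$.
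\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{How many juggling patterns are there?}

A periodic juggling pattern is a schedule of throws in which every ball is thrown again on the beat at which it lands. If at most one ball lands on each beat, a theorem of Buhler, Eisenbud, Graham and Wright \cite{BEGW} says that there are
\begin{equation}
\label{eq.BEGW}
(b+1)^n-b^n
\end{equation}
patterns with $b$ balls and period $n$. Ehrenborg and Readdy \cite{ER} explained this by cutting a pattern into $n$ {\em cards}, one for each beat. There are $b+1$ cards, and any card may follow any other.

In {\em multiplex} juggling several balls may land together. Let $s(b,n)$ be the number of multiplex patterns with $b$ balls and period $n$. These numbers are much less elementary than \eqref{eq.BEGW}. Already $s(b,1)$ is the number $p(b)$ of partitions of $b$. Multiplex sequences with prescribed initial and final states were studied by Butler and Graham \cite{BG}. They correspond to lattice points of flow polytopes, and so they are counted by Kostant's partition function \cite{BHHMS}.

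\subsection{What is the spectrum of the card matrix?}
\label{sub.problem}

Butler, Choi, Kim and Seo \cite{BCKS} extended the method of cards to multiplex juggling. Each side of a card now carries a composition of $b$, and adjacent cards must match. The count is therefore governed by a matrix $A_b$ of size $2^{b-1}$. They computed $P_b(x)=\det(x-A_b)$ for small $b$ and found
$$
P_0=f_0,\quad P_1=f_1,\quad P_2=f_2,\quad P_3=f_3f_0,\quad
P_4=f_4f_1f_0^2,\quad P_5=f_5f_2f_1^2f_0^5,
$$
where
$$
f_0=x-1,\quad f_1=x-2,\quad f_2=x^2-5x+5,\quad f_3=x^3-10x^2+27x-20.
$$
In their concluding section they record three regularities, whose explanation they leave open.
\begin{itemize}
\item[(i)] The exponents of $f_b,f_{b-1},f_{b-2},\dots$ in $P_b$ form a sequence $1,0,0,1,2,5,9,19,\dots$ which does not depend on $b$.
\item[(ii)] The degrees $1,1,2,3,5,7,\dots$ of the $f_b$ are the partition numbers.
\item[(iii)] Up to sign, the second coefficients $1,2,5,10,20,\dots$ of the $f_b$ count partitions into parts of two kinds.
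\end{itemize}
A different conjecture of \cite{BCKS}, on the number of cards of bounded capacity, was proved by Cho, Kim, Kim and Lee \cite{CKKL}. We know of no earlier proof of (i)--(iii).

\subsection{An informal outline of our results}

We show that $A_b$ is the matrix of an operator $T$ on quasisymmetric functions of degree $b$. This operator preserves the symmetric functions, where it becomes
$$
\sum_{k\ge0}h_kh_k^{\perp}.
$$
The characteristic polynomial of this restriction is $f_b$. Theorem \ref{thm.1} proves (i)--(iii) for every $b$, and shows in addition that all eigenvalues of $A_b$ are real. Theorem \ref{thm.2} expresses $s(b,n)$ as an alternating sum of $n$th powers of the roots of the $f_j$. This is a multiplex version of \eqref{eq.BEGW}. Theorem \ref{thm.3} estimates the largest root.

The constant terms of the $f_b$ are, up to sign, $1,2,5,20,245,7840,\dots$, and they have only small prime factors. The reason is that $T$ intertwines two actions of the Virasoro algebra. The resulting product formula is Theorem \ref{thm.4}.

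Section \ref{sec.prelim} sets up the objects, Section \ref{sec.results} states the theorems, and Section \ref{sec.proofs} proves them. Section \ref{sec.examples} checks them for at most four balls. Section \ref{sec.compare} describes how our tools relate to earlier work.

\section{Cards, symmetric functions and the transfer operator}
\label{sec.prelim}

\subsection{Patterns and cards}

\begin{definition}
A {\em multiplex pattern} of period $n$ is a finitely supported family of nonnegative integers $t(i,h)$, for $i\in\BZ/n\BZ$ and $h\ge1$, such that
\begin{equation}
\label{eq.balance}
\sum_{h}t(i,h)=\sum_h t(i-h,h)\qquad\text{for all } i.
\end{equation}
Its {\em number of balls} is $\frac1n\sum_{i,h}h\,t(i,h)$.
\end{definition}

Here $t(i,h)$ balls are thrown on beat $i$ and land $h$ beats later. As in \eqref{eq.BEGW}, the period need not be minimal, and cyclic shifts are not identified.

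The balls in the air, grouped by landing time, form a composition $\alpha=(\alpha_1,\dots,\alpha_k)$. On one beat, either nothing lands, or the first group lands and is redistributed among old and new landing times. Put $\alpha'=(\alpha_2,\dots,\alpha_k)$. For compositions $\gamma=(\gamma_1,\dots,\gamma_m)$ and $\beta=(\beta_1,\dots,\beta_l)$, let $\emb(\gamma,\beta)$ be the number of sequences $1\le i_1<\dots<i_m\le l$ with $\gamma_j\le\beta_{i_j}$ for all $j$.

\begin{definition}[\cite{BCKS}]
For $b\ge1$, the {\em card matrix} $A_b$ is indexed by the compositions of $b$ and has entries
$$
A_b(\alpha,\beta)=\delta_{\alpha\beta}+\emb(\alpha',\beta).
$$
We set $A_0=(1)$.
\end{definition}

\subsection{Symmetric and quasisymmetric functions}

Let $Q=\bigoplus Q_b$ be the graded algebra of quasisymmetric functions in $x_1,x_2,\dots$ over $\BR$. It has the basis
$$
M_\alpha=\sum_{i_1<\dots<i_k}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}.
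$$
Let $\La=\bigoplus\La_b=\BR[p_1,p_2,\dots]$ be the subalgebra of symmetric functions, with the Hall inner product. Write $\pt_k=\pt/\pt p_k$. The following facts can be found in \cite[Ch.~I]{Ma}.

\begin{itemize}
\item[(S1)] The $p_\mu$ are orthogonal, with $\la p_\mu,p_\mu\ra=z_\mu=\prod_k k^{m_k}m_k!$, where $m_k$ is the multiplicity of $k$ in $\mu$. The adjoint of multiplication by $p_k$ is $k\pt_k$.
\item[(S2)] The complete symmetric functions satisfy
$$
H(z):=\sum_{k\ge0}h_kz^k=\exp\Big(\sum_{k\ge1}p_kz^k/k\Big).
$$
The products $h_\mu$ with $|\mu|=b$ form a basis of $\La_b$, and $\la h_\mu,h_b\ra=1$.
\end{itemize}

Inserting a new first variable defines an algebra homomorphism $D(z):Q\to Q[z]$,
$$
D(z)G=G(z,x_1,x_2,\dots)=\sum_{k\ge0}z^kD_kG.
$$
The operator $D_k$ lowers degrees by $k$, and $D_0$ is the identity.

\begin{itemize}
\item[(S3)] For nonempty $\alpha$ we have $D(z)M_\alpha=M_\alpha+z^{\alpha_1}M_{\alpha'}$. Also $D_kh_m=h_{m-k}$, where $h_j=0$ for $j<0$.
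\item[(S4)] Since $D(z)p_k=p_k+z^k$, we have $D(z)=\exp(\sum_k z^k\pt_k)$ on $\La$. By (S1) and (S2), the restriction of $D_k$ to $\La$ is the adjoint $h_k^\perp$ of multiplication by $h_k$.
\item[(S5)] If $b\ge1$, $g\in\La_b$ and $D_kg=0$ for all $k\ge1$, then $g=0$. Indeed, by (S4), $g$ is orthogonal to every $h_\mu$.
\end{itemize}

\subsection{The transfer operator}

\begin{definition}
The {\em transfer operator} is the degree-preserving operator
$$
T=\sum_{k\ge0}h_kD_k
$$
on $Q$. We write $V_b$ for its restriction to $\La_b$, and we define $f_b(x)=\det(x-V_b)$.
\end{definition}

\begin{lemma}
\label{lem.matrix}
For every composition $\alpha$ of $b$ we have $TM_\alpha=\sum_\beta A_b(\alpha,\beta)M_\beta$.
\end{lemma}

\begin{proof}
The case $b=0$ is clear. For $b\ge1$, (S3) gives $TM_\alpha=M_\alpha+h_{\alpha_1}M_{\alpha'}$. Every monomial of degree $\alpha_1$ occurs once in $h_{\alpha_1}$. Hence the coefficient of $x_1^{\beta_1}\cdots x_l^{\beta_l}$ in $h_{\alpha_1}M_{\alpha'}$ is the number of monomials of $M_{\alpha'}$ that divide it. This number is $\emb(\alpha',\beta)$.
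\end{proof}

Define a matrix $B_b$, indexed by the partitions of $b$, by $Th_\mu=\sum_\nu B_b(\mu,\nu)h_\nu$. Since $D(z)$ is multiplicative, (S3) gives
\begin{equation}
\label{eq.Th}
Th_\mu=\sum_{0\le k_i\le\mu_i}h_{k_1+\dots+k_l}\prod_{i=1}^l h_{\mu_i-k_i},
\qquad \mu=(\mu_1,\dots,\mu_l).
\end{equation}
So the entries of $B_b$ are nonnegative integers, and $f_b\in\BZ[x]$.

\begin{lemma}
\label{lem.positive}
{\rm(a)} $V_b$ is self-adjoint, and $\la V_bg,g\ra=\|D(1)g\|^2$ for $g\in\La_b$. For $b\ge1$ its eigenvalues are greater than $1$.

{\rm(b)} The matrix $B_b$ is primitive. The largest eigenvalue $\lambda_b$ of $V_b$ is simple, and $\lambda_0<\lambda_1<\lambda_2<\cdots$.
\end{lemma}

\begin{proof}
(a) By (S4), $V_b$ is self-adjoint and
$$
\la V_bg,g\ra=\|g\|^2+\sum_{k\ge1}\|D_kg\|^2.
$$
The $D_kg$ have distinct degrees, so the right side is $\|D(1)g\|^2$. The last claim follows from (S5).

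(b) In \eqref{eq.Th}, taking all $k_i=0$ gives $h_\mu$, and taking all $k_i=\mu_i$ gives $h_b$. Taking a single nonzero $k_i$ splits one part in any prescribed way. Thus the directed graph of $B_b$ is strongly connected and has loops. By the Perron--Frobenius theorem, $\lambda_b$ is simple.

Let $\mu^+$ be $\mu$ with an extra part equal to $1$. The terms of \eqref{eq.Th} that leave this part untouched show that $B_b(\mu^+,\nu^+)\ge B_{b-1}(\mu,\nu)$. For $b\ge2$ the partitions $\mu^+$ index a proper principal submatrix of the irreducible matrix $B_b$. Hence $\lambda_b>\lambda_{b-1}$. Finally, $\lambda_0=1$ and $\lambda_1=2$.
\end{proof}

\subsection{Fock modules}

For Theorem \ref{thm.4} we need one published result. On $\BC[a_{-1},a_{-2},\dots]$, graded by $\deg a_{-k}=k$, put $a_k=k\,\pt/\pt a_{-k}$ for $k\ge1$. For $\eta,\kappa\in\BC$ and $n\ge1$ put
$$
L_{-n}=\sum_{k\ge1}a_{-n-k}a_k+\frac12\sum_{j=1}^{n-1}a_{-j}a_{j-n}+(\eta+n\kappa)a_{-n}.
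$$
These are the negative modes of the standard action of the Virasoro algebra with central charge $1-12\kappa^2$ and highest weight $(\eta^2-\kappa^2)/2$. The next formula, due to Tsuchiya and Kanie, is the Fock space form of the Kac determinant.

\begin{proposition}[\cite{TK}; see also {\cite[Ch.~4]{IK}}]
\label{prop.TK}
Let $\kappa_\pm$ be the roots of $y^2-2\kappa y-2$. Expand the vectors $L_{-\mu_1}\cdots L_{-\mu_l}1$, for partitions $\mu$ of $b$, in the basis $a_{-\nu_1}\cdots a_{-\nu_m}$. Up to a nonzero factor independent of $\eta$, the determinant of the resulting matrix is
$$
\prod_{r,s\ge1,\ rs\le b}\Big(\eta+\frac{r\kappa_++s\kappa_-}{2}\Big)^{p(b-rs)}.
$$
\end{proposition}

\section{Statement of the results}
\label{sec.results}

\subsection{The factorization of the characteristic polynomial}

Define integers $e_i$ by
\begin{equation}
\label{eq.e}
\sum_{i\ge0}e_iq^i=\frac{1-q}{1-2q}\prod_{k\ge1}(1-q^k)=1+q^3+2q^4+5q^5+9q^6+19q^7+\cdots.
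\end{equation}

\begin{theorem}
\label{thm.1}
{\rm(a)} The $e_i$ are nonnegative, and for every $b\ge0$,
$$
\det(x-A_b)=\prod_{i=0}^b f_{b-i}(x)^{e_i}.
$$

{\rm(b)} We have $f_b(x)=x^{p(b)}-p^{(2)}(b)\,x^{p(b)-1}+\cdots\in\BZ[x]$, where
$$
\sum_{b\ge0}p^{(2)}(b)q^b=\prod_{k\ge1}(1-q^k)^{-2}.
$$

{\rm(c)} For $b\ge1$ the roots of $f_b$ are real and greater than $1$. Thus all eigenvalues of $A_b$ are real and at least $1$, and the eigenvalue $1$ has algebraic multiplicity $e_b$.
\end{theorem}

Since $e_0=1$, part (a) determines the $f_b$ recursively, so they are the polynomials found in \cite{BCKS}. Parts (a) and (b) settle (i)--(iii) of Section \ref{sub.problem}.

\subsection{A pentagonal formula and the growth rate}

\begin{theorem}
\label{thm.2}
For $b\ge0$ and $n\ge1$,
\begin{equation}
\label{eq.pent}
s(b,n)=\sum_{k\in\BZ}(-1)^k\tr\big(V_{b-k(3k-1)/2}^{\,n}\big),
\end{equation}
where terms with a negative subscript are zero.
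\end{theorem}

Note that $\tr(V_j^n)$ is the sum of the $n$th powers of the roots of $f_j$.

The same operator counts lattice points. Let $E_n(b)$ be the number of nonnegative integer flows of size $b$ from $0$ to $n$ in the graph with one edge $i\to j$ for each $0\le i<j\le n$. As a function of $b$, this is the Ehrhart polynomial of the Chan--Robbins--Yuen polytope \cite{CRY}.

\begin{theorem}
\label{thm.3}
{\rm(a)} $E_n(b)=\la V_b^{n-1}h_b,h_b\ra$. For fixed $b$ there is $C_b>0$ such that, as $n\to\infty$,
$$
s(b,n)\sim\lambda_b^n,\qquad E_n(b)\sim C_b\lambda_b^n.
$$

{\rm(b)} For all $b\ge0$,
$$
e^{-8}(b+1)^{-4}\,e^{\pi\sqrt{2b/3}}\le\lambda_b\le e^{\pi\sqrt{2b/3}}.
$$
\end{theorem}

For comparison, the growth rate in \eqref{eq.BEGW} is $b+1$.

\subsection{Virasoro symmetry and the determinant}

For $n\ge1$ and $u\in\BR$, define an operator of degree $n$ on $\La$ by
$$
R_n(u)=\sum_{k\ge1}k\,p_{n+k}\pt_k-\frac12\sum_{j=1}^{n-1}p_jp_{n-j}+\frac{3n+u}{2}\,p_n.
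$$

\begin{theorem}
\label{thm.4}
{\rm(a)} The restriction of $T$ to $\La$ is the unique linear operator with $T1=1$ and
\begin{equation}
\label{eq.intertwine}
T\,R_n(-1)=R_n(1)\,T\qquad\text{for all } n\ge1.
\end{equation}

{\rm(b)} Let $c(0)=1$ and $c(m)=2^{m-1}$ for $m\ge1$. Then
$$
\det V_b=\prod_{rs\le b}\Big(\frac{2r+s+1}{2r+s-1}\Big)^{p(b-rs)},
\qquad
\det A_b=\prod_{rs\le b}\Big(\frac{2r+s+1}{2r+s-1}\Big)^{c(b-rs)},
$$
where $r$ and $s$ range over the positive integers.
\end{theorem}

We do not know whether the factorization in Theorem \ref{thm.1} can be refined.

\begin{question}
Is every $f_b$ irreducible over the rationals?
\end{question}

\section{Proofs}
\label{sec.proofs}

\subsection{Proof of Theorem \ref{thm.1}}

Let $F_i$ be the $\La$-submodule of $Q$ generated by $Q_0,\dots,Q_i$, and put $F_{-1}=0$. Choose a complement $W_i$ to $F_{i-1}\cap Q_i$ in $Q_i$. Multiplication induces a graded surjection of $\La$-modules
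$$
\phi_i:\La\otimes W_i\longrightarrow F_i/F_{i-1}.
$$
For $g\in\La$ and $G\in Q_i$, the multiplicativity of $D(z)$ gives
$$
D_k(gG)=(D_kg)\,G+\sum_{j=1}^k(D_{k-j}g)(D_jG).
$$
The last sum lies in $F_{i-1}$. It follows that each $D_k$ preserves each $F_i$, and that
\begin{equation}
\label{eq.phi}
D_k\,\phi_i=\phi_i\,(D_k\otimes1),\qquad T\,\phi_i=\phi_i\,(T\otimes1).
\end{equation}

We claim that $\phi_i$ is injective. If not, take a nonzero homogeneous element of its kernel of least degree. By \eqref{eq.phi} and minimality, it is killed by $D_k\otimes1$ for every $k\ge1$. By (S5) it lies in $1\otimes W_i$. This contradicts $W_i\cap F_{i-1}=0$.

Thus $Q_b$ has a $T$-stable filtration with quotients $\La_{b-i}\otimes W_i$ for $0\le i\le b$, on which $T$ acts as $V_{b-i}\otimes1$. By Lemma \ref{lem.matrix},
$$
\det(x-A_b)=\prod_{i=0}^bf_{b-i}(x)^{\dim W_i}.
$$
Comparing degrees gives
\begin{equation}
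\label{eq.dim}
c(b)=\sum_{i=0}^b p(b-i)\dim W_i.
\end{equation}
Since $\sum c(b)q^b=(1-q)/(1-2q)$, Equation \eqref{eq.e} shows that $\dim W_i=e_i$. This proves (a). Part (c) follows from (a) and Lemma \ref{lem.positive}.

The degree of $f_b$ is $\dim\La_b=p(b)$, so for (b) it remains to compute $\tr V_b$. A pattern of period $1$ with $b$ balls is a partition of $b$. Hence the case $n=1$ of Equation \eqref{eq.trace} below gives $\sum_b\tr(V_b)q^b=\prod_k(1-q^k)^{-2}$. \qed

\subsection{Proof of Theorem \ref{thm.2}}

By Euler's pentagonal number theorem, it suffices to prove
\begin{equation}
\label{eq.trace}
\sum_{b\ge0}\tr(V_b^n)\,q^b=\prod_{k\ge1}\frac1{1-q^k}\ \sum_{b\ge0}s(b,n)\,q^b.
\end{equation}
Work on $\La$, and put
$$
Y(z)=H(z)D(z^{-1})=\sum_{m\in\BZ}Y_mz^m.
$$
Then $Y_0=T$. Hence $T^n$ is the constant term in $z_1,\dots,z_n$ of $Y(z_n)\cdots Y(z_1)$. By (S2) and (S4),
$$
D(z_j^{-1})H(z_i)=\frac{1}{1-z_i/z_j}\,H(z_i)D(z_j^{-1})
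$$
as operators, where the fraction is expanded in powers of $z_i/z_j$. Therefore
$$
Y(z_n)\cdots Y(z_1)=\prod_{i<j}\frac1{1-z_i/z_j}\cdot N,
\qquad N=\prod_iH(z_i)\prod_jD(z_j^{-1}).
$$

Put $\sigma_k=\sum_iz_i^k$ and $\tau_k=\sum_jz_j^{-k}$. If $\mu$ has $m_k$ parts equal to $k$, then
$$
Np_\mu=\prod_{k\ge1}e^{\sigma_kp_k/k}(p_k+\tau_k)^{m_k}.
$$
The coefficient of $p_\mu$ in this expression is the Laurent polynomial
$$
N_{\mu\mu}=\prod_{k\ge1}\sum_{l=0}^{m_k}\binom{m_k}{l}\frac{(\sigma_k\tau_k/k)^l}{l!}.
$$
Using $\sum_m\binom ml y^m=y^l/(1-y)^{l+1}$ with $y=q^k$, we obtain
$$
\sum_\mu N_{\mu\mu}q^{|\mu|}
=\prod_{k\ge1}\frac1{1-q^k}\exp\Big(\frac{\sigma_k\tau_k\,q^k}{k(1-q^k)}\Big)
=\prod_{k\ge1}\frac1{1-q^k}\ \prod_{m\ge1}\prod_{i,j=1}^n\frac1{1-q^mz_i/z_j}.
$$
So the left side of \eqref{eq.trace} is $\prod_k(1-q^k)^{-1}$ times the constant term in $z_1,\dots,z_n$ of
\begin{equation}
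\label{eq.throws}
\prod_{\substack{1\le i,j\le n,\ m\ge0\\ j+mn>i}}\frac1{1-q^mz_i/z_j}.
\end{equation}

The rule $h=j+mn-i$ is a bijection from the triples $(i,j,m)$ in \eqref{eq.throws} to the pairs $(i,h)$ with $1\le i\le n$ and $h\ge1$. Expand the product, and let $t(i,h)$ be the exponent chosen in the corresponding factor. The resulting monomial is free of $z_1,\dots,z_n$ exactly when \eqref{eq.balance} holds. In that case $\sum(j-i)\,t(i,h)=0$, so the exponent of $q$ is
$$
\sum m\,t(i,h)=\frac1n\sum h\,t(i,h).
$$
This is the number of balls, and \eqref{eq.trace} follows. \qed

\subsection{Proof of Theorem \ref{thm.3}}

(a) Build a flow one vertex at a time. Just before vertex $j$, let $\mu_i$ be the amount that has left the vertex $i<j$ along edges that end at $j$ or later. Encode this state by $\prod_ih_{\mu_i}$. The state before vertex $1$ is $h_b$. At a vertex $1\le j<n$ we choose the flows $0\le k_i\le\mu_i$ on the edges $i\to j$, and then $\sum k_i$ units leave $j$. By \eqref{eq.Th}, this step applies $T$. The flows into the vertex $n$ are forced. Thus $E_n(b)$ is the sum of the row of $B_b^{n-1}$ indexed by the partition $(b)$. By (S2) this sum is $\la V_b^{n-1}h_b,h_b\ra$.

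The asymptotic formula for $E_n(b)$ follows from the primitivity of $B_b$. The one for $s(b,n)$ follows from Theorem \ref{thm.2} and Lemma \ref{lem.positive}.

(b) Put $\zeta=\pi^2/6$, so that $2\sqrt{\zeta b}=\pi\sqrt{2b/3}$. Let $\pt=\sum_k\pt_k$, and let $g\in\La$ have degree at most $b$. The operator $\sum_kkp_k\pt_k$ acts on $\La_j$ as multiplication by $j$. By (S1) and the Cauchy--Schwarz inequality,
$$
\|\pt g\|^2\le\zeta\sum_k\|k\pt_kg\|^2=\zeta\,\Big\la\sum_kkp_k\pt_kg,\,g\Big\ra\le\zeta b\,\|g\|^2.
$$
Hence $D(1)=e^{\pt}$ has norm at most $e^{\sqrt{\zeta b}}$ in degrees at most $b$. Lemma \ref{lem.positive}(a) now gives the upper bound.

The lower bound is clear for $b\le1$. For $b\ge2$ put $m=\lfloor\sqrt{b/\zeta}\rfloor\ge1$. Put $y_k=m/k-1$ for $k\le m$ and $y_k=0$ for $k>m$. Let $g=g_0+\dots+g_b$ be the part of $\exp(\sum_ky_kp_k/k)$ of degree at most $b$, with $g_j\in\La_j$. By (S1), $\|g\|^2\le\exp(\sum_ky_k^2/k)$. By Lemma \ref{lem.positive},
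$$
\|D(1)g\|\le\sum_{j=0}^b\sqrt{\lambda_j}\,\|g_j\|\le\sqrt{(b+1)\lambda_b}\,\|g\|.
$$
Therefore
\begin{equation}
\label{eq.up}
\la D(1)g,g\ra\le\sqrt{(b+1)\lambda_b}\,\exp\Big(\sum_k\frac{y_k^2}{k}\Big).
\end{equation}

On the other hand, $\la D(1)g,g\ra=\la g,H(1)g\ra$, and $H(1)g$ agrees with $\exp(\sum_k(1+y_k)p_k/k)$ in degrees at most $b$. Put $w_k=y_k(1+y_k)$. Let $X=\sum_kkX_k$, where the $X_k$ are independent Poisson variables with means $w_k/k$. By (S1),
$$
\la D(1)g,g\ra=\sum_{|\mu|\le b}\frac{\prod_iw_{\mu_i}}{z_\mu}
=\exp\Big(\sum_k\frac{w_k}{k}\Big)\,\Pr(X\le b).
$$
The mean of $X$ is $\sum_kw_k\le\zeta m^2\le b$. Since $X$ is integer valued, Markov's inequality gives $\Pr(X\le b)\ge1/(b+1)$. Comparing with \eqref{eq.up}, we find
$$
\lambda_b\ge(b+1)^{-3}\exp\Big(2\sum_k\frac{y_k}{k}\Big).
$$
Finally,
$$
\sum_k\frac{y_k}{k}=m\sum_{k\le m}\frac1{k^2}-\sum_{k\le m}\frac1k\ge\zeta m-2-\log m.
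$$
The lower bound follows from $\zeta m\ge\sqrt{\zeta b}-\zeta$, $m^2\le b$ and $2\zeta+4<8$. \qed

\subsection{Proof of Theorem \ref{thm.4}}

Fix $n\ge1$, and put
$$
d=\sum_{k\ge1}kp_{n+k}\pt_k,\qquad v=\sum_{j=1}^{n-1}p_jp_{n-j},\qquad
S=D(z^{-1}),\qquad\theta=z\frac{\pt}{\pt z}.
$$
Write $H=H(z)$ and $Y=Y(z)=HS$. The operator $S$ is the substitution $p_k\mapsto p_k+z^{-k}$. It commutes with each $\pt_k$, and $\theta S=-\sum_kkz^{-k}S\pt_k$. Hence
$$
[d,S]=z^{-n}\,\theta S.
$$
By (S2) we also have $[d,H]=z^{-n}\sum_{j>n}p_jz^jH$ and $\theta H=\sum_{j\ge1}p_jz^jH$. Combining these formulas gives
\begin{equation}
\label{eq.dY}
[d,Y]=z^{-n}\,\theta Y-\sum_{j=1}^np_jz^{j-n}\,Y.
\end{equation}
Substituting $p_k+z^{-k}$ for $p_k$ in $v$ and in $p_n$ gives
\begin{equation}
\label{eq.vY}
[Y,v]=\Big(2\sum_{j=1}^{n-1}p_jz^{j-n}+(n-1)z^{-n}\Big)Y,
\qquad [Y,p_n]=z^{-n}Y.
\end{equation}
Add half of the first equation of \eqref{eq.vY} to \eqref{eq.dY}. The terms with $j<n$ cancel, and we are left with
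$$
\big[d-\tfrac12v,\,Y\big]=z^{-n}\,\theta Y+\frac{n-1}{2}\,z^{-n}Y-p_nY.
$$
Now take constant terms in $z$. Those of $Y$, $z^{-n}Y$ and $z^{-n}\theta Y$ are $T$, $Y_n$ and $nY_n$. The second equation of \eqref{eq.vY} shows that $Y_n=Tp_n-p_nT$. Thus
$$
\big[d-\tfrac12v,\,T\big]=\frac{3n-1}{2}\,(Tp_n-p_nT)-p_nT.
$$
This rearranges to \eqref{eq.intertwine}.

Next, let $K_b(u)$ be the endomorphism of $\La_b$ that sends $p_\mu$ to $R_{\mu_1}(u)\cdots R_{\mu_l}(u)1$. By \eqref{eq.intertwine} and $T1=1$,
\begin{equation}
\label{eq.K}
V_b\,K_b(-1)=K_b(1).
\end{equation}
Write $\mathrm i=\sqrt{-1}$, and apply Proposition \ref{prop.TK} to $\La\otimes\BC$ with
$$
a_{-k}=\mathrm i\,p_k,\qquad a_k=-\mathrm i\,k\pt_k,\qquad
\eta=-\frac{\mathrm i\,u}{2},\qquad\kappa=-\frac{3\mathrm i}{2}.
$$
Then $L_{-n}=R_n(u)$, and we may take $\kappa_+=-2\mathrm i$ and $\kappa_-=-\mathrm i$. So there is a nonzero constant $\gamma_b$, independent of $u$, with
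$$
\det K_b(u)=\gamma_b\prod_{rs\le b}(u+2r+s)^{p(b-rs)}.
$$
In particular $K_b(-1)$ is invertible. Any operator that fixes $1$ and satisfies \eqref{eq.intertwine} also satisfies \eqref{eq.K}, so uniqueness in (a) follows. Taking determinants in \eqref{eq.K} gives the formula for $\det V_b$.

By Theorem \ref{thm.1}, $\det A_b=\prod_i(\det V_{b-i})^{e_i}$. The factor indexed by $(r,s)$ therefore has exponent $\sum_ie_i\,p(b-rs-i)$. By \eqref{eq.dim} this equals $c(b-rs)$. \qed

\section{Computations and examples}
\label{sec.examples}

\subsection{The matrices for at most four balls}

\begin{example}
Order the compositions of $3$ as $(3),(2,1),(1,2),(1,1,1)$, and the partitions as $(3),(2,1),(1,1,1)$. Then
$$
A_3=\begin{pmatrix}2&1&1&1\\1&3&2&3\\1&1&2&0\\0&1&1&4\end{pmatrix},
\qquad
B_3=\begin{pmatrix}2&2&0\\1&4&1\\1&3&4\end{pmatrix}.
$$
The characteristic polynomial of $B_3$ is $x^3-10x^2+27x-20$. That of $A_3$ has the extra factor $x-1$, as Theorem \ref{thm.1} predicts.
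\end{example}

\begin{example}
In the order $(4),(3,1),(2,2),(2,1,1),(1,1,1,1)$, Equation \eqref{eq.Th} gives
$$
B_4=\begin{pmatrix}2&2&1&0&0\\1&4&1&2&0\\1&2&3&3&0\\1&3&1&6&1\\1&4&0&6&5\end{pmatrix}.
$$
Its trace is $20=p^{(2)}(4)$, and row reduction gives $\det B_4=245$. For $m=1,2,3,4$, the product of $(2r+s+1)/(2r+s-1)$ over $rs=m$ equals $2,\frac52,2,\frac{49}{20}$. Theorem \ref{thm.4} therefore gives the same value,
$$
\det V_4=2^3\cdot\Big(\frac52\Big)^2\cdot2\cdot\frac{49}{20}=245.
$$
\end{example}

\subsection{Examples of the identities}

\begin{example}
For two balls, Theorem \ref{thm.2} reads
$$
s(2,n)=\Big(\frac{5+\sqrt5}{2}\Big)^n+\Big(\frac{5-\sqrt5}{2}\Big)^n-2^n-1.
$$
Thus $s(2,2)=10$. For a direct count, the multiset of throw heights must be $\{4\}$, $\{3,1\}$, $\{2,2\}$, $\{2,1,1\}$ or $\{1,1,1,1\}$. These admit $2$, $2$, $3$, $2$ and $1$ balanced assignments to the two beats, for a total of $10$.
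\end{example}

\begin{example}
In degree $2$ we have $Tp_1^2=\frac72p_1^2+\frac12p_2$ and $Tp_2=\frac12p_1^2+\frac32p_2$. Hence
$$
T\big(-\tfrac12p_1^2+\tfrac52p_2\big)=-\tfrac12p_1^2+\tfrac72p_2.
$$
This is \eqref{eq.intertwine} for $n=2$, applied to $1$.
\end{example}

\section{Comparison with earlier work}
\label{sec.compare}

\subsection{Juggling, flows and quasisymmetric functions}

Butler and Graham \cite{BG} count sequences that start from a given state by a recursion indexed by the partitions of $b$. The transfer argument in the proof of Theorem \ref{thm.3}(a) is essentially theirs, read through the dictionary with flows in \cite{BHHMS}. Estimates for such flow counts by capacity methods are given in \cite{LeM}.

The freeness of $Q$ over $\La$ is due to Malvenuto and Reutenauer \cite{MR}. For finitely many variables it is due to Garsia and Wallach \cite{GW}, and Lauve and Mason \cite{LM} construct an explicit basis. We included a short proof because we need its compatibility with the $D_k$. The new points are that this structure governs the card matrices, and that the same factors $f_b$ count periodic patterns.

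\subsection{Vertex operators}

The series $Y(z)$ is a vertex operator, and the proof of Theorem \ref{thm.2} uses the standard method for computing traces of products of such operators. Equation \eqref{eq.intertwine} is an instance of the known fact that screening operators intertwine Fock modules \cite{TK,IK}. Here the central charge is $1-12\kappa^2=28$, and the two modules have opposite values of $\eta$. An isomorphism between such modules that fixes the vacuum is known as the reflection operator of Liouville theory \cite{ZZ,MO}. Theorem \ref{thm.4} identifies the transfer operator of multiplex juggling, restricted to $\La$, with one special value of this reflection operator.

\begin{thebibliography}{BHHMS}

\bibitem[BHHMS]{BHHMS}
C.~Benedetti, C.~R.~H. Hanusa, P.~E. Harris, A.~H. Morales and A.~Simpson,
{\em Kostant's partition function and magic multiplex juggling sequences},
Ann. Comb. {\bf 24} (2020); arXiv:2001.03219.

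\bibitem[BEGW]{BEGW}
J.~Buhler, D.~Eisenbud, R.~Graham and C.~Wright,
{\em Juggling drops and descents},
Amer. Math. Monthly {\bf 101} (1994) 507--519.

\bibitem[BCKS]{BCKS}
S.~Butler, J.~Choi, K.~Kim and K.~Seo,
{\em Enumerating multiplex juggling patterns},
J. Integer Seq. {\bf 22} (2019); arXiv:1702.05808.

\bibitem[BG]{BG}
S.~Butler and R.~Graham,
{\em Enumerating (multiplex) juggling sequences},
Ann. Comb. {\bf 13} (2010) 413--424.

\bibitem[CRY]{CRY}
C.~S. Chan, D.~P. Robbins and D.~S. Yuen,
{\em On the volume of a certain polytope},
Experiment. Math. {\bf 9} (2000) 91--99.

\bibitem[CKKL]{CKKL}
Y.~Cho, J.~Kim, J.~S. Kim and N.~Lee,
{\em Enumeration of multiplex juggling card sequences using generalized $q$-derivatives},
arXiv:2402.09903.

\bibitem[ER]{ER}
R.~Ehrenborg and M.~Readdy,
{\em Juggling and applications to $q$-analogues},
Discrete Math. {\bf 157} (1996) 107--125.

\bibitem[GW]{GW}
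A.~M. Garsia and N.~Wallach,
{\em Qsym over Sym is free},
J. Combin. Theory Ser. A {\bf 104} (2003) 217--263.

\bibitem[IK]{IK}
K.~Iohara and Y.~Koga,
{\em Representation theory of the Virasoro algebra},
Springer, 2011.

\bibitem[LM]{LM}
A.~Lauve and S.~K. Mason,
{\em QSym over Sym has a stable basis},
J. Combin. Theory Ser. A {\bf 118} (2011) 1661--1673.

\bibitem[LeM]{LeM}
J.~Leake and A.~H. Morales,
{\em Capacity bounds on integral flows and the Kostant partition function},
preprint, 2024.

\bibitem[Ma]{Ma}
I.~G. Macdonald,
{\em Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem[MR]{MR}
C.~Malvenuto and C.~Reutenauer,
{\em Duality between quasi-symmetric functions and the Solomon descent algebra},
J. Algebra {\bf 177} (1995) 967--982.

\bibitem[MO]{MO}
D.~Maulik and A.~Okounkov,
{\em Quantum groups and quantum cohomology},
Ast\'erisque {\bf 408} (2019).

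\bibitem[TK]{TK}
A.~Tsuchiya and Y.~Kanie,
{\em Fock space representations of the Virasoro algebra: intertwining operators},
Publ. Res. Inst. Math. Sci. {\bf 22} (1986) 259--327.

\bibitem[ZZ]{ZZ}
A.~Zamolodchikov and Al.~Zamolodchikov,
{\em Conformal bootstrap in Liouville field theory},
Nuclear Phys. B {\bf 477} (1996) 577--605.

\end{thebibliography}

\end{document}
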